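\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\La}{\Lambda}
\newcommand{\sm}{\smallsetminus}
\newcommand{\Lo}{\otimes^{L}}
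\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sep}{\operatorname{sep}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\Yon}{\mathbf{E}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\Large\bf Category $\cO$ without the Euclidean hypothesis}
\bigskip

{\small
\begin{quote}
\noindent{\em Abstract.}
We extend Koszul duality, twisting and shuffling from hypertoric category $\cO$ to the category $\cO$ of an arbitrary generic oriented matroid program. This category is always Koszul, it is highest weight exactly when the program is Euclidean, and its derived category depends only on the underlying oriented matroid and parameter space. The first and last of these statements answer questions of Kowalenko and Mautner. We also find new relations among twisting functors, which imply that the fundamental group action on hypertoric category $\cO$ need not be faithful.
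\end{quote}
}

\section{Introduction}

In this paper we study a family of finite dimensional algebras that includes those governing the regular blocks of hypertoric category $\cO$. Braden, Licata, Proudfoot and Webster attach such a block to a generic linear program \cite{GDKD,BLPW}. Their main theorem \cite[1.2]{BLPW} asserts, among other things, that the block is highest weight and Koszul, and that the dual program gives the Koszul dual block. It also provides two commuting actions of fundamental groups on the derived category, by twisting and shuffling functors, which Koszul duality exchanges.

Kowalenko and Mautner \cite{KM} found that the algebra can be defined in much greater generality. Their input is an oriented matroid $\cM$ of rank $d$ on a set $E$, a {\bf parameter space} $U\subset k^E$ over a field $k$, and {\bf generic lifts} $\eta$ of $\cM$ and $\xi$ of $\cM^*$. The triple $(\cM,\eta,\xi)$ is a {\bf generic program}. We write $A(\eta,\xi)$ for the algebra, $\cO(\eta,\xi)$ for its category of finite dimensional modules, and $D(\eta,\xi)$ for the bounded derived category. The dual program gives an algebra $A^!(\xi,\eta)$.

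In the linear case the simple objects are ordered using the objective function. For a general program the corresponding relation can have cycles, and the program is called {\bf Euclidean} when it has none. The following theorem summarizes what is known.

\begin{theorem}[{\cite[\S\S1.3--1.4]{KM}}]\label{known}
Let $(\cM,\eta,\xi)$ be a generic program with parameter space $U$.
\begin{enumerate}\setlength{\itemsep}{-2pt}
\item $A(\eta,\xi)$ is quadratic, with quadratic dual $A^!(\xi,\eta)$. It is Koszul if the program is Euclidean.
\item $\cO(\eta,\xi)$ is highest weight if the program is Euclidean. There is a non-Euclidean program for which it is not.
\item $D(\eta,\xi)$ and $D(\eta',\xi')$ are equivalent if the three programs given by $(\eta,\xi)$, $(\eta',\xi)$ and $(\eta',\xi')$ are all Euclidean.
\end{enumerate}
\end{theorem}

Kowalenko and Mautner ask whether the Euclidean hypotheses in (1) and (3) can be dropped. Eberhardt and Mautner recently proved Koszul duality for a related pair of algebras that involve no objective function \cite[6.5]{EM}, and they list the question about (1) as open. We answer both questions affirmatively, and we extend the theory of twisting and shuffling to this setting. The fundamental groups are replaced by a groupoid $\cG(\cM)$, whose objects are all of the generic lifts of $\cM$ (Definition \ref{def:groupoid}).

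\begin{theorem}\label{main}
Let $(\cM,\eta,\xi)$ be any generic program, with a parameter space $U$ over any field.
\begin{enumerate}\setlength{\itemsep}{-2pt}
\item $A(\eta,\xi)$ is Koszul, its Koszul dual is $A^!(\xi,\eta)$, and its global dimension is at most $2d$ (Theorem \ref{koszul}).
\item $\cO(\eta,\xi)$ is highest weight if and only if the program is Euclidean (Theorem \ref{hw}).
\item For all generic lifts $\eta'$ and $\xi'$, the twisting functor $D(\eta,\xi)\to D(\eta',\xi)$ and the shuffling functor $D(\eta,\xi)\to D(\eta,\xi')$ are equivalences. Thus $D(\eta,\xi)$ depends only on $\cM$ and $U$ (Theorem \ref{equiv}).
\item These functors define commuting actions of $\cG(\cM)$ and $\cG(\cM^*)$, and Koszul duality exchanges them (Theorems \ref{action} and \ref{exchange}).
\item In the hypertoric case, the action of the fundamental group by pure twisting functors factors through $\cG(\cM)$. There is an arrangement of six planes in $\R^3$ for which the kernel of this action contains a free group of infinite rank (Proposition \ref{factor} and Theorem \ref{unfaithful}).
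\end{enumerate}
\end{theorem}

\begin{remark}
The earlier proofs of Koszulity for $A(\eta,\xi)$ pass through a highest weight structure, which by Part (2) is unavailable in every new case. We work instead with the cube quiver algebra of \cite{BLPW}. The main step is Corollary \ref{key}: the ideal that imposes boundedness has a projective resolution that respects feasibility. It is proved using Hochster's formula and Lawrence's lopsided sets \cite{Law}.

The face ring description of the algebras and the bimodules defining the functors come from \cite{GDKD,BLPW,KM}. Proposition \ref{half} is an intermediate step whose main cases are close to \cite[8.25]{BLPW} and \cite[6.5]{EM}.
\end{remark}

\begin{remark}
Several parts of \cite[1.2]{BLPW} refer to a hypertoric variety, which a general program does not have. We do not treat those parts, nor the cells and finite symmetry groups. Kowalenko and Mautner also ask whether $D(\eta,\xi)$ is independent of the orientation of the matroid, and we do not settle this.
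\end{remark}

\section{Combinatorial data}

In this section we recall generic programs and prove the topological statements on which the rest of the paper depends. Our reference for oriented matroids is \cite{OM}.

\subsection{Generic programs}

Fix a set $E$ with $n$ elements. A {\bf signed set} is an element of $\{+,-,0\}^E$, and a {\bf sign vector} is an element of $\{+,-\}^E$. We write $Y\le Z$ if $Z$ agrees with $Y$ on $\supp Y$. The composition $Y\circ Z$ agrees with $Y$ on $\supp Y$ and with $Z$ elsewhere. Two signed sets are {\bf orthogonal} if the products $Y(i)Z(i)$ either all vanish or include both $+$ and $-$.

The covectors of an oriented matroid are the signed sets orthogonal to all circuits. The circuits of a deletion are the circuits that avoid the deleted set, and its covectors are the restrictions of covectors.

Let $\cM$ be an oriented matroid of rank $d$ on $E$.

\begin{definition}
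A {\bf generic lift} of $\cM$ is an oriented matroid $\cN$ on $E\sqcup\{g\}$ such that $g$ is not a loop, $\cN/g=\cM$, and for every circuit $Y$ of $\cM$, one of $(Y,+)$ and $(Y,-)$ is a circuit of $\cN$. We put
\[\eta:=\{Y\text{ a circuit of }\cM\mid (Y,+)\text{ is a circuit of }\cN\}.\]
\end{definition}

By \cite[7.1.4]{OM}, applied to $\cN^*$, the set $\eta$ contains exactly one circuit from each pair $\pm Y$, and it determines $\cN$. Moreover, every circuit of $\cN$ has one of the forms
\begin{equation}\label{circuits}
\pm(Y,+)\ \text{ with }Y\in\eta,\qquad\text{or}\qquad (Y_1\circ Y_2,0)\ \text{ with }Y_1\in\eta,\ Y_2\in-\eta.
\end{equation}
We will call $\eta$ itself a generic lift. Reorienting $g$ shows that $-\eta$ is one as well.

\begin{definition}
A {\bf generic program} is a triple $(\cM,\eta,\xi)$ in which $\eta$ is a generic lift of $\cM$ and $\xi$ is a generic lift of $\cM^*$. Its {\bf dual} is $(\cM^*,\xi,\eta)$. A {\bf parameter space} for $\cM$ is a subspace $U\subset k^E$ that projects isomorphically onto $k^b$ for every basis $b$ of $\cM$.
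\end{definition}

If $U$ is a parameter space for $\cM$, then $U^\perp$ is one for $\cM^*$. A generic program $(\widetilde\cM,g,f)$ in the sense of \cite{KM} gives the two lifts $\widetilde\cM\sm f$ and $(\widetilde\cM/g)^*$, and the constructions of that paper depend only on these \cite[\S2.1]{KM}.

\begin{example}\label{linear}
Let $V\subset\R^E$ be a subspace. Let $\cM$ have covectors $\sign(v)$ for $v\in V$, and let $U=V\otimes\C$. A generic point $x\in\R^E/V$ and a generic functional $\ell\in V^*$ give the lifts
\[\eta=\{\sign(w)\mid \langle w,x\rangle<0\}\qquad\text{and}\qquad\xi=\{\sign(v)\mid \ell(v)>0\},\]
where $w\in V^\perp$ and $v\in V$ run over the nonzero vectors of minimal support. For rational data, these are the regular polarized arrangements of \cite{BLPW}.
\end{example}

\subsection{Feasible and bounded sign vectors}

The sets of {\bf feasible} and {\bf bounded} sign vectors are
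\[\cF_\eta:=\{\al\mid \text{no $Y\in\eta$ has $Y\le\al$}\}\qquad\text{and}\qquad
\cB_\xi:=\{\al\mid \text{no $X\in\xi$ has $X\le\al$}\},\]
and we put $\cP:=\cF_\eta\cap\cB_\xi$. Duality exchanges feasibility with boundedness. Hence each statement below about $\cF_\eta$ and $\cM$ also applies to $\cB_\xi$ and $\cM^*$.

If $Z$ is a signed set with zero set $\si$, we call $[Z]:=\{\al\in\{+,-\}^E\mid Z\le\al\}$ a {\bf $\si$-cube}. Let $\sep(\al,\be)$ be the set on which $\al$ and $\be$ differ, and let $[\al,\be]$ be the smallest cube containing both. Let $\al^\si$ be obtained from $\al$ by reversing the signs in $\si$.

\begin{lemma}\label{farkas}
If $(W,+)$ is a covector of $\cN$, then $[W]\subset\cF_\eta$. For a signed set $Z$, the following are equivalent:
\begin{enumerate}\setlength{\itemsep}{-2pt}
\item $[Z]$ meets $\cF_\eta$;
\item no $Y\in\eta$ satisfies $Y\le Z$;
\item $\cN$ has a covector $(W,+)$ with $Z\le W$.
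\end{enumerate}
\end{lemma}

\begin{proof}
For $Y\in\eta$, orthogonality of $(Y,+)$ and $(W,+)$ gives an index $i$ with $W(i)=-Y(i)\ne0$. This proves the first statement, and with it $(3)\Rightarrow(1)$. The implication $(1)\Rightarrow(2)$ is clear.

If (2) holds, then by \eqref{circuits} no circuit of $\cN$ is $\le(Z,+)$. So $(Z,+)$ is orthogonal to every circuit supported in $\supp Z\cup\{g\}$. It is therefore a covector of the restriction of $\cN$ to this set, which gives (3).
\end{proof}

\begin{definition}
A generic lift $\eta'$ lies {\bf between} $\eta$ and $\eta''$ if $\eta'\subset\eta\cup\eta''$.
\end{definition}

Note that every generic lift lies between $\eta$ and $-\eta$, and that $\cF_{-\eta}=-\cF_\eta$.

\begin{lemma}\label{between}
\begin{enumerate}\setlength{\itemsep}{-2pt}
\item If $\eta'$ lies between $\eta$ and $\eta''$, then $[\al,\be]$ meets $\cF_{\eta'}$ for all $\al\in\cF_\eta$ and $\be\in\cF_{\eta''}$.
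\item If $X$ is a cocircuit of $\cM$, then $X\circ\cF_\eta\subset\cF_\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (1) failed, Lemma \ref{farkas} would give $Y\in\eta'$ with $Y\le\al$ and $Y\le\be$. Such a $Y$ lies in neither $\eta$ nor $\eta''$. For (2), suppose that a circuit $Y$ satisfies $Y\le X\circ\al$. Then $X$ and $Y$ never have opposite signs, so by orthogonality their supports are disjoint. Hence $Y\le\al$.
\end{proof}

\subsection{Lopsided sets}

The following notion and its closure properties are due to Lawrence \cite{Law}. We include the short proofs that we need.

\begin{definition}
A subset $G\subset\{+,-\}^E$ is {\bf lopsided} if, for all disjoint $\si,\tau\subset E$ and every $(\si\cup\tau)$-cube $c$, either $c\cap G$ contains a $\si$-cube or $c\sm G$ contains a $\tau$-cube. For a matroid $M$ on $E$, we say that $G$ has {\bf type $M$} if $G$ contains a $\si$-cube precisely when $\si$ is independent in $M$.
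\end{definition}

The two alternatives exclude each other, since a $\si$-cube and a $\tau$-cube in $c$ always meet. The complement $G^c$ of a lopsided set is lopsided. So is its intersection with a cube, regarded as a subset of that cube.

For $i\in E$, let $G_\pm\subset\{+,-\}^{E\sm i}$ consist of the restrictions of those $\al\in G$ with $\al(i)=\pm$, and put
\[G\sm i:=G_+\cup G_-\qquad\text{and}\qquad G/i:=G_+\cap G_-.\]
Iterating the second operation defines $G/\si$ for any $\si\subset E$.

\begin{lemma}\label{minors}
If $G$ is lopsided, then so are $G\sm i$ and $G/i$, and every cube in $G\sm i$ lies in $G_+$ or in $G_-$. If $G$ has type $M$, then $G\sm i$ has type $M\sm i$, and $G/i$ has type $M/i$ provided that $i$ is not a loop.
\end{lemma}

\begin{proof}
Given a $(\si\cup\tau)$-cube $c$ in $\{+,-\}^{E\sm i}$, apply the definition to $c\times\{+,-\}$ and the sets $\si$ and $\tau\cup i$. This shows that $G\sm i$ is lopsided, and the case $\tau=\emptyset$ gives the statement about cubes. The set $G/i$ is the complement of $G^c\sm i$, so it is lopsided too. The statements about types follow at once.
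\end{proof}

\begin{proposition}\label{Flop}
The set $\cF_\eta$ is lopsided, and its type is the matroid underlying $\cM$.
\end{proposition}

\begin{proof}
Let $Z$ have zero set $\si\sqcup\tau$, and suppose that every $\tau$-cube in $[Z]$ meets $\cF_\eta$. By Lemma \ref{farkas}, every way of filling in $(Z,+)$ with nonzero signs on $\si$ gives a covector of $\cN\sm\tau$. Then $(Z,+)$ is itself a covector of $\cN\sm\tau$: if it were not orthogonal to some circuit, the same would be true of a suitable filling. Extend it to a covector $(W,+)$ of $\cN$. The cube $[W]$ lies in $[Z]\cap\cF_\eta$ and contains a $\si$-cube. Thus $\cF_\eta$ is lopsided.

It follows that $\cF_\eta$ contains a $\si$-cube if and only if it meets every $(E\sm\si)$-cube. By Lemma \ref{farkas}, this means that no circuit is supported in $\si$.
\end{proof}

\subsection{Links}

For $G\subset\{+,-\}^E$ and a sign vector $\al$, define the simplicial complex
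\[K(G,\al):=\{\si\subset E\mid [\al,\al^\si]\subset G\}.\]
The link of a face $\si$ is $K(G/\si,\al|_{E\sm\si})$. All homology will be computed from augmented chain complexes over $k$. In particular, the void complex, which is $K(G,\al)$ for $\al\notin G$, is acyclic, while $\{\emptyset\}$ has homology in degree $-1$.

Suppose that $G$ is lopsided. Choose $i\in E$, and assume without loss of generality that $\al(i)=+$. Put $\bar\al:=\al|_{E\sm i}$ and $K_\pm:=K(G_\pm,\bar\al)$. Lemma \ref{minors} gives
\[K(G\sm i,\bar\al)=K_+\cup K_-\qquad\text{and}\qquad K(G/i,\bar\al)=K_+\cap K_-.\]
The complex $K(G,\al)$ is obtained from $K_+$ by attaching a cone with apex $i$ over $K_+\cap K_-$. Therefore
\begin{equation}\label{excision}
\tilde H_*(K(G,\al))\;\cong\; H_*(K_+,\,K_+\cap K_-)\;\cong\; H_*(K_+\cup K_-,\,K_-).
\end{equation}

\begin{proposition}\label{CM}
Suppose that $G$ is lopsided of type $M$, where $M$ has rank $r$. For every $\al\in G$, the face ring $k[K(G,\al)]$ is Cohen--Macaulay of Krull dimension $r$.
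\end{proposition}

\begin{proof}
We show by induction on $|E|$ that $\tilde H_j(K(G,\al))=0$ for $j<r-1$. If every element is a coloop, then $K(G,\al)$ is the simplex on $r$ vertices. Otherwise, choose $i$ not to be a coloop. By induction, $K_+\cup K_-$ has no homology below degree $r-1$. The complex $K_+\cap K_-$ has none below degree $r-2$, either because it is void or, again, by induction. Thus $H_j(K_+\cup K_-,K_+\cap K_-)=0$ for $j<r-1$, and the middle term of \eqref{excision} is a direct summand of this group.

Applying the result to $G/\si$, we see that the link of a face $\si$ has no homology below degree $r-|\si|-1$. In particular every facet has $r$ elements, and Reisner's criterion \cite[5.53]{MS} applies.
\end{proof}

\begin{lemma}\label{antipode}
If $G$ is lopsided and $\al,\be\in G$ are distinct, then the induced subcomplex $K(G,\al)|_{\sep(\al,\be)}$ is acyclic.
\end{lemma}

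\begin{proof}
Intersecting $G$ with $[\al,\be]$, we may assume that $\be=-\al$. If $|E|=1$, the complex is a point. Otherwise we use \eqref{excision} and induction. Both $\bar\al$ and $-\bar\al$ lie in $G\sm i$, so $K_+\cup K_-$ is acyclic. We also have $-\bar\al\in G_-$, so $K_-$ is acyclic if $\bar\al\in G_-$, and it is void if not.
\end{proof}

\begin{proposition}\label{slide}
Let $G$ be lopsided, let $\al\in G$, and let $\ga$ be any sign vector. Suppose that there is a signed set $Y$ with
\[Y\circ G\subset G,\qquad Y\le\ga,\qquad Y\not\le\al.\]
Then $K(G,\al)|_{\sep(\al,\ga)}$ is acyclic.
\end{proposition}

\begin{proof}
Write $\sep(\al,\ga)=\si_0\sqcup\si_1$, where $\si_1$ is the part that lies in $\supp Y$. Then $\si_1\neq\emptyset$ and $Y\circ\al=\al^{\si_1}$. Filter the chain complex by the number of elements that a face has in $\si_0$. The associated graded complex is a direct sum of shifts of the chain complexes of
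\[K(G/\tau,\al|_{E\sm\tau})|_{\si_1},\]
where $\tau$ runs over the faces of $K(G,\al)$ contained in $\si_0$. Since $Y$ vanishes on $\tau$, the set $Y\circ[\al,\al^\tau]$ is the $\tau$-cube through $\al^{\si_1}$, and by hypothesis it lies in $G$. Thus the restrictions of both $\al$ and $\al^{\si_1}$ lie in $G/\tau$. Each summand is now acyclic by Lemma \ref{antipode}.
\end{proof}

\section{The cube algebra}

In this section we turn the results on links into projective resolutions.

\subsection{The algebra and its quotients}\label{sec:cube}

Let $Q$ be the $k$-algebra generated by orthogonal idempotents $e_\al$, which are indexed by sign vectors and sum to $1$, and by commuting elements $y_i$ of degree $1$ for $i\in E$, subject to $y_ie_\al=e_{\al^{\{i\}}}y_i$. This is the algebra $Q_n$ of \cite[\S3.4]{BLPW}: the path algebra of the doubled cube, modulo commutation around squares. It has basis $\{y^me_\al\}$, where $y^m$ runs over all monomials.

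The elements $\theta_i:=y_i^2$ generate a central polynomial ring $S$, and $e_\be Qe_\al$ is the free $S$-module on $y^{\sep(\al,\be)}e_\al$. There is an anti-involution of $Q$ that fixes all $e_\al$ and $y_i$. It descends to every algebra below, so statements about left modules have counterparts for right modules.

For a set $G$ of sign vectors, put
\[e_G:=\sum_{\al\in G}e_\al\qquad\text{and}\qquad Q_G:=Q/Qe_{G^c}Q.\]
The ideal $Qe_{G^c}Q$ is spanned by those $y^me_\al$ for which $[\al,\al^{\supp m}]$ meets $G^c$. Hence
\begin{equation}\label{face}
Q_Ge_\al\cong k[K(G,\al)],\qquad\text{and}\qquad e_\be Q_Ge_\al=0\ \text{ unless }[\al,\be]\subset G.
\end{equation}
Here the face ring is a quotient of $k[y]:=k[y_i\mid i\in E]$.

For $u\in k^E$, put $\vartheta(u):=\sum u_i\theta_i$. Given a subspace $U\subset k^E$, let $T\subset S$ be the polynomial ring generated by $\vartheta(U^\perp)$, and define
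\[R:=Q/\langle\vartheta(U^\perp)\rangle,\qquad R^!:=Q/\langle\vartheta(U)\rangle,\qquad R_G:=R/Re_{G^c}R.\]
We define $R^!_G$ in the same way. We refer to $-\otimes_Tk$ as {\bf reduction}. It takes $Q$ to $R$, $Q_G$ to $R_G$, and $S$ to a polynomial ring $\bar S$. It preserves exactness of bounded complexes of free $T$-modules. We write $L_\al$ for the one-dimensional graded module supported at $\al$, over any of these algebras and on either side.

\begin{lemma}\label{frob}
For every left $R$-module $N$ and sign vector $\delta$, there is a natural isomorphism
$\Hom_R(N,Re_\delta)\cong\Hom_{\bar S}(e_{-\delta}N,\bar S)$.
\end{lemma}

\begin{proof}
Consider the multiplication map $e_{-\delta}R\times Re_\delta\to e_{-\delta}Re_\delta=\bar S\,y^Ee_\delta$. The $\bar S$-bases $\{e_{-\delta}y^{E\sm\si}\}$ and $\{y^\si e_\delta\}$, indexed by $\si\subset E$, are dual under this pairing. So $Re_\delta\cong\Hom_{\bar S}(e_{-\delta}R,\bar S)$ as left $R$-modules, and the lemma follows by adjunction.
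\end{proof}

\subsection{Projective resolutions}

A $k[y]$-module $N$ graded by $\Z\times(\Z/2)^E$ and a sign vector $\al$ determine a graded $Q$-module $N_{(\al)}$. We let $e_{\al^\si}$ act as the projection onto the part of degree $\si\in(\Z/2)^E$. This construction is exact. It takes $k[K(G,\al)]$ to $Q_Ge_\al$, and it takes a free module with one generator of squarefree degree $\si$ to a shift of $Qe_{\al^\si}$.

\begin{proposition}\label{resolution}
Let $G$ be lopsided and let $\al\in G$. Then $Q_Ge_\al$ has a finite graded projective resolution $P$ with $P_0=Qe_\al$, in which each $P_j$ with $j>0$ is a finite sum of shifts of modules $Qe_\ga$ such that
\begin{enumerate}\setlength{\itemsep}{-2pt}
\item $\ga\notin G$;
\item every signed set $Y$ with $Y\circ G\subset G$ and $Y\le\ga$ satisfies $Y\le\al$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $K=K(G,\al)$, and apply $N\mapsto N_{(\al)}$ to the minimal multigraded free resolution of $k[K]$. By Hochster's formula \cite[5.12]{MS}, all generators in this resolution have squarefree degrees, and the $j^{\text{th}}$ term has $\dim\tilde H_{|\si|-j-1}(K|_\si)$ generators of degree $\si$. So if $Qe_\ga$ occurs in $P_j$ with $j>0$, then $\ga\ne\al$ and $K|_{\sep(\al,\ga)}$ is not acyclic. Now (1) follows from Lemma \ref{antipode}, and (2) from Proposition \ref{slide}.
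\end{proof}

From now on $U$ is a parameter space for $\cM$, unless we say otherwise. We abbreviate $R_\xi:=R_{\cB_\xi}$.

\begin{lemma}\label{free}
The algebra $Q_{\cB_\xi}$ is a free $T$-module of finite rank. The algebra $R_\xi$ is finite dimensional and vanishes in degrees greater than $2(n-d)$.
\end{lemma}

\begin{proof}
Let $\al\in\cB_\xi$ and $K=K(\cB_\xi,\al)$. By Propositions \ref{Flop} and \ref{CM}, the ring $k[K]$ is Cohen--Macaulay of dimension $n-d$, and the facets of $K$ are bases of $\cM^*$. On the coordinate subspace belonging to a facet $\si$, the quadrics $\vartheta(U^\perp)$ span the same space as $\{y_i^2\mid i\in\si\}$. Hence a basis of $\vartheta(U^\perp)$ is a homogeneous system of parameters, and $k[K]$ is free of finite rank over $T$. Its reduction has Hilbert series $h_K(t)(1+t)^{n-d}$, where the $h$-polynomial $h_K$ has degree at most $n-d$.
\end{proof}

\begin{corollary}\label{key}
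For $\al\in\cB_\xi$, the $R$-module $R_\xi e_\al$ has a finite graded projective resolution that begins with $Re_\al$ and whose other terms are finite sums of shifts of modules $Re_\ga$ with $\ga\notin\cB_\xi$. If $\al\in\cF_\eta$, then every $\ga$ that occurs lies in $\cF_\eta$.
\end{corollary}

\begin{proof}
Reduce the resolution of Proposition \ref{resolution}. It remains exact by Lemma \ref{free}. The dual of Lemma \ref{between}(2) says that $Y\circ\cB_\xi\subset\cB_\xi$ for every circuit $Y$ of $\cM$. So if some $Y\in\eta$ has $Y\le\ga$, then $Y\le\al$.
\end{proof}

\section{Category $\cO$}

In this section we define the category and prove the first two parts of Theorem \ref{main}.

\subsection{The category and its derived embedding}

Put $e_\eta:=e_{\cF_\eta}$ and $f_\xi:=1-e_{\cB_\xi}$.

\begin{definition}
Let $\La_\eta:=e_\eta Re_\eta$ and $A(\eta,\xi):=\La_\eta/\langle e_\eta f_\xi\rangle$. The category $\cO(\eta,\xi)$ consists of the finite dimensional $A(\eta,\xi)$-modules. We write $\La^!_\xi$ and $A^!(\xi,\eta)$ for the algebras attached to the dual program and $U^\perp$.
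\end{definition}

The algebra $A(\eta,\xi)$ is the one studied in \cite{KM}. For a regular polarized arrangement, $\cO(\eta,\xi)$ is a regular integral block of hypertoric category $\cO$ \cite[4.7 \& 4.8]{BLPW}.

We recall some standard homological algebra. Let $f$ be an idempotent in an algebra $\Gamma$, and let $\add(\Gamma f)$ consist of the summands of finite sums of copies of $\Gamma f$. If a module $N$ has a resolution $P$ by objects of $\add(\Gamma f)$, then $fP$ is a projective resolution of $fN$ and $\Gamma f\otimes_{f\Gamma f}fP=P$. So multiplication gives
\begin{equation}\label{counit}
\Gamma f\Lo_{f\Gamma f}fN\;\cong\;N.
\end{equation}
We call $f$ {\bf stratifying} if the left module $\Gamma f\Gamma$ has a finite resolution by objects of $\add(\Gamma f)$. In this case the quotient $\bar\Gamma:=\Gamma/\Gamma f\Gamma$ satisfies $\bar\Gamma\Lo_\Gamma\Gamma f\Gamma=0$, and so $\bar\Gamma\Lo_\Gamma\bar\Gamma\cong\bar\Gamma$. It follows that the counit $\bar\Gamma\Lo_\Gamma N\to N$ is an isomorphism for every complex $N$ of $\bar\Gamma$-modules. In other words, restriction $D(\bar\Gamma)\to D(\Gamma)$ is fully faithful.

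\begin{proposition}\label{strat}
We have $A(\eta,\xi)=e_\eta R_\xi e_\eta$. The idempotents $f_\xi\in R$ and $e_\eta f_\xi\in\La_\eta$ are stratifying. Multiplication gives isomorphisms
\begin{equation}\label{cartesian}
Re_\eta\Lo_{\La_\eta}A(\eta,\xi)\cong R_\xi e_\eta\qquad\text{and}\qquad
A(\eta,\xi)\Lo_{\La_\eta}e_\eta R\cong e_\eta R_\xi.
\end{equation}
\end{proposition}

\begin{proof}
For $\al\notin\cB_\xi$ we have $Rf_\xi Re_\al=Re_\al$. For $\al\in\cB_\xi$, the positive part of the resolution in Corollary \ref{key} resolves $Rf_\xi Re_\al$. Thus $f_\xi$ is stratifying.

If $\al\in\cP$, multiply that resolution by $e_\eta$. We obtain a finite resolution of the kernel of $\La_\eta e_\al\to e_\eta R_\xi e_\al$ by objects of $\add(\La_\eta e_\eta f_\xi)$. If $\al\in\cF_\eta\sm\cB_\xi$, the kernel is $\La_\eta e_\al$, which is itself such an object. So the kernel of $\La_\eta\to e_\eta R_\xi e_\eta$ is the ideal generated by $e_\eta f_\xi$, and this idempotent is stratifying.

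Finally, Corollary \ref{key} resolves $R_\xi e_\eta$ by objects of $\add(Re_\eta)$. The first isomorphism is thus a case of \eqref{counit}, and the anti-involution gives the second.
\end{proof}

In the linear case, the underived form of \eqref{cartesian} is \cite[8.9]{BLPW}.

\subsection{Koszulity}

Let $\Gamma$ be a non-negatively graded algebra with finite dimensional graded pieces, such that $\Gamma_0$ is a product of copies of $k$. Its {\bf Yoneda algebra} is $\Yon(\Gamma):=\Ext^*_\Gamma(\Gamma_0,\Gamma_0)$. The algebra $\Gamma$ is {\bf Koszul} if the internal and cohomological gradings of $\Yon(\Gamma)$ agree. In that case $\Yon(\Gamma)$ is opposite to the quadratic dual of $\Gamma$, it is Koszul, and $\Yon(\Yon(\Gamma))\cong\Gamma$ \cite[2.1.3, 2.9.1, 2.10.1 \& 2.10.2]{BGS}. The anti-involutions allow us to ignore opposites. All isomorphisms in this subsection preserve the idempotents $e_\al$.

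\begin{proposition}\label{half}
Let $U\subset k^E$ be any subspace, and let $G$ be a lopsided set such that $Q_G$ is free over $T$. Then $R_G$ and $e_GR^!e_G$ are Koszul, and each is the Yoneda algebra of the other.
\end{proposition}

\begin{proof}
The ring $k[y]/\langle\vartheta(U^\perp)\rangle$ is a complete intersection of quadrics, so the minimal free resolution of $k$ over it is linear \cite{Tate}. Applying $N\mapsto N_{(\al)}$ gives a linear projective resolution of $L_\al$ over $R$. Hence $R$ is Koszul.

In the quadratic dual of $R$, squares anticommute, and the relations among the loops at each vertex are given by $U$. Order $E$, and multiply both arrows between $\al$ and $\al^{\{i\}}$ by $\prod_{j<i}\al(j)$. This makes the squares commute and leaves the loops unchanged. Therefore $\Yon(R)\cong R^!$.

Reducing the resolutions of Proposition \ref{resolution} shows that $e_{G^c}\in R$ is stratifying. Restriction thus identifies $\Yon(R_G)$ with $e_G\Yon(R)e_G$ as a bigraded algebra. So $R_G$ is Koszul with Yoneda algebra $e_GR^!e_G$, and the remaining claims follow by Koszul duality.
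\end{proof}

\begin{theorem}\label{koszul}
For every generic program, $A(\eta,\xi)$ is Koszul and $\Yon(A(\eta,\xi))\cong A^!(\xi,\eta)$. The global dimension of $A(\eta,\xi)$ is at most $2d$.
\end{theorem}

\begin{proof}
By Lemma \ref{free} for the dual program, Proposition \ref{half} applies to the subspace $U^\perp$ and the set $\cF_\eta$. It shows that $\La_\eta$ is Koszul with Yoneda algebra $R^!_{\cF_\eta}$. Since $e_\eta f_\xi$ is stratifying, we have isomorphisms of bigraded algebras
\[\Yon(A(\eta,\xi))\;\cong\; e_\cP\,\Yon(\La_\eta)\,e_\cP\;\cong\; e_\cP R^!_{\cF_\eta}e_\cP.\]
The two gradings agree on the right, so $A(\eta,\xi)$ is Koszul. By Proposition \ref{strat} and Lemma \ref{free} for the dual program, the algebra on the right is $A^!(\xi,\eta)$ and vanishes above degree $2d$. As $A(\eta,\xi)$ is finite dimensional, this bounds its global dimension.
\end{proof}

\subsection{Highest weight structures}

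Let $b$ be a basis of $\cM$. By Proposition \ref{Flop}, $\cF_\eta$ contains a $b$-cube. It is unique, since its sign at $i\notin b$ must be $-Y(i)$, where $Y\in\eta$ is the circuit supported in $b\cup i$. Dually, $\cB_\xi$ contains a unique $(E\sm b)$-cube $c_b$. These two cubes meet in one sign vector $\mu(b)\in\cP$, the chamber whose optimal vertex is indexed by $b$.

By the main theorem of oriented matroid programming, $\mu$ is a bijection from the set of bases to $\cP$; see \cite[\S10.1]{OM} and \cite[\S2]{KM}. The {\bf cone relation} on $\cP$ is given by $\be\preceq\mu(b)$ if $\be\in c_b$. Following \cite{KM}, the program is {\bf Euclidean} if the transitive closure of $\preceq$ is a partial order.

\begin{theorem}\label{hw}
The category $\cO(\eta,\xi)$ is highest weight for some order on $\cP$ if and only if the program is Euclidean.
\end{theorem}

\begin{proof}
The ``if'' statement is Theorem \ref{known}(2). For the converse we need the Cartan matrix, which was also found in \cite{KM}. For $\al,\be\in\cP$, Lemma \ref{free} shows that $\dim e_\be A(\eta,\xi)e_\al$ is the rank of $e_\be Q_{\cB_\xi}e_\al$ over $T$. By \eqref{face}, this module has a filtration with subquotients
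\[e_\be\, y^\si k[y_i\mid i\in\si]\,e_\al,\qquad \si\in K(\cB_\xi,\al).\]
Such a subquotient has rank $1$ if $\si$ is a facet containing $\sep(\al,\be)$, and rank $0$ otherwise. So the dimension is the number of cubes $c_b$ that contain both $\al$ and $\be$. The Cartan matrix is therefore $X^tX$, where $X_{\ga\al}$ is $1$ if $\al\preceq\ga$ and $0$ if not. Note that $X_{\al\al}=1$.

Suppose that $\cO(\eta,\xi)$ is highest weight for an order $\le$, which we may take to be total. Let $D_{\ga\al}$ be the multiplicity of $L_\al$ in the standard object indexed by $\ga$. The anti-involution gives a duality that fixes the simple objects, so BGG reciprocity yields $X^tX=D^tD$.

We claim that $X=D$. Assume by descending induction that the rows indexed by $\ga>\al$ agree. Then for all $\be$,
\[\sum_{\ga\le\al}X_{\ga\al}X_{\ga\be}=\sum_{\ga\le\al}D_{\ga\al}D_{\ga\be}=D_{\al\be}.\]
The case $\be=\al$ shows that $X_{\ga\al}=0$ for $\ga<\al$, and the general case then reads $X_{\al\be}=D_{\al\be}$. This proves the claim. Hence $\al\preceq\ga$ implies $\al\le\ga$, and the program is Euclidean.
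\end{proof}

\section{Twisting and shuffling}

In this section we fix $\cM$ and $U$ and let the two lifts vary. The generic lifts of an oriented matroid need not be connected by changes of one circuit at a time, even when it is realizable \cite{Liu}. We therefore compare arbitrary pairs of lifts directly.

\subsection{The functors}

By Theorem \ref{koszul}, $D(\eta,\xi)$ is the category of perfect complexes over $A(\eta,\xi)$. Let $\iota_\xi$ denote restriction from $A(\eta,\xi)$ to $\La_\eta$, and let $\pi_\xi:=A(\eta,\xi)\Lo_{\La_\eta}-$ be its left adjoint. By Proposition \ref{strat}, we have $\pi_\xi\iota_\xi\cong\operatorname{id}$, and $A(\eta,\xi)$ is perfect over $\La_\eta$ on each side.

\begin{definition}
The {\bf twisting functors} and {\bf shuffling functors} are
\begin{align*}
\Phi_\eta^{\eta'}&:=e_{\eta'}R_\xi e_\eta\Lo_{A(\eta,\xi)}-\;:\;D(\eta,\xi)\to D(\eta',\xi),\\
\Psi_\xi^{\xi'}&:=\pi_{\xi'}\,\iota_\xi\;:\;D(\eta,\xi)\to D(\eta,\xi').
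\end{align*}
\end{definition}

In the hypertoric case these are the functors of \cite[8.10 \& 8.12]{BLPW}.\footnote{That paper uses the completion of $\La_\eta$. This gives the same shuffling functors, because completion preserves our finite projective resolutions.} All of our bimodules are graded, and the arguments below apply equally to the graded derived categories.

We will also use the functor
\[\widehat\Phi_\eta^{\eta'}:=e_{\eta'}Re_\eta\Lo_{\La_\eta}-\;:\;D(\La_\eta)\to D(\La_{\eta'}).\]
By \eqref{cartesian}, both $e_{\eta'}Re_\eta\Lo_{\La_\eta}A(\eta,\xi)$ and $A(\eta',\xi)\Lo_{\La_{\eta'}}e_{\eta'}Re_\eta$ are isomorphic to the bimodule $e_{\eta'}R_\xi e_\eta$. Hence
\begin{equation}\label{intertwine}
\widehat\Phi_\eta^{\eta'}\iota_\xi\cong\iota_\xi\Phi_\eta^{\eta'}\qquad\text{and}\qquad
\pi_\xi\widehat\Phi_\eta^{\eta'}\cong\Phi_\eta^{\eta'}\pi_\xi.
\end{equation}
For any complex $N$ of $R$-modules, \eqref{cartesian} also gives a natural isomorphism
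\begin{equation}\label{truncate}
\iota_\xi\pi_\xi(e_\eta N)\cong e_\eta(R_\xi\Lo_RN),
\end{equation}
under which the unit of adjunction is induced by the quotient map $R\to R_\xi$.

\subsection{Two vanishing results}

The first result controls twisting, and the second controls shuffling.

\begin{proposition}\label{twistvan}
Write $e,e',e''$ for $e_\eta,e_{\eta'},e_{\eta''}$.
\begin{enumerate}\setlength{\itemsep}{-2pt}
\item If $\eta'$ lies between $\eta$ and $\eta''$, then multiplication $e''Re'\Lo_{\La_{\eta'}}e'Re\to e''Re$ is an isomorphism.
\item For all $\eta$ and $\eta'$, the functor $\widehat\Phi_\eta^{\eta'}$ is fully faithful on perfect complexes.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $G$ be the complement of $\cF_{\eta'}$, which is lopsided. By Proposition \ref{resolution}(1), $Qe'Qe$ has a finite resolution $P$ by objects of $\add(Qe')$. The cone $C$ of $P\to Qe$ is a projective resolution of $Q_Ge$. Let $\bar P$ and $\bar C$ be the reductions of these complexes.

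Suppose that $\eta'$ lies between $\eta$ and $\eta''$. By Lemma \ref{between}(1) and \eqref{face}, we have $e''Q_Ge=0$. So $e''C$ is a bounded acyclic complex of free $S$-modules, and therefore
\begin{equation}\label{acyclic}
e''\bar C\ \text{ is a bounded acyclic complex of free $\bar S$-modules.}
\end{equation}
The case $\eta''=\eta'$ shows that $e'\bar P$ is a projective resolution of $e'Re$ over $\La_{\eta'}$. The map in (1) is then $e''\bar P\to e''Re$, whose cone is $e''\bar C$. This proves (1).

Next take $\eta''=-\eta$. For $\delta\in\cF_\eta$ we have $-\delta\in\cF_{-\eta}$, so Lemma \ref{frob} and \eqref{acyclic} show that $\Hom_R(\bar C,Re_\delta)$ is acyclic. Hence the natural map
\[eRe=\Hom_R(Re,Re)\longrightarrow\Hom_R(\bar P,Re)=\Hom_{\La_{\eta'}}(e'\bar P,e'Re)\]
is a quasi-isomorphism. This says that $\widehat\Phi_\eta^{\eta'}$ is fully faithful on the shifts of $\La_\eta$, and (2) follows.
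\end{proof}

Let $I_\xi:=Rf_\xi R$ be the kernel of $R\to R_\xi$. We say that a complex of left or right $R$-modules is {\bf $\xi$-bounded} if its total cohomology has finite length, with all composition factors of the form $L_\al$ for $\al\in\cB_\xi$.

\begin{proposition}\label{shufvan}
Suppose that $\xi'$ lies between $\xi$ and $\xi''$. Let $N$ be a $\xi$-bounded complex of left modules and $N''$ a $\xi''$-bounded complex of right modules. Then
\[N''\Lo_RI_{\xi'}\Lo_RN=0.\]
\end{proposition}

\begin{proof}
We may assume that $N=L_\be$ and $N''=L_\al$, with $\be\in\cB_\xi$ and $\al\in\cB_{\xi''}$. Let $H$ be the complement of $\cB_{\xi'}$, and put $\Gamma:=e_HRe_H$. By Proposition \ref{strat} and \eqref{counit}, we have $I_{\xi'}\cong Re_H\Lo_\Gamma e_HR$. So there is nothing to prove unless $\al,\be\in H$. In that case we must show that $\Tor^\Gamma_*(L_\al,L_\be)=0$, or dually that $\Ext^*_\Gamma(L_\be,L_\al)=0$.

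Put $\bar\Gamma:=\Gamma\otimes_{\bar S}k=e_H\big(Q/\langle\theta_i\mid i\in E\rangle\big)e_H$. Proposition \ref{half} applies to $H$ and the subspace $k^E$, for which $T=k$. It gives $\Yon(\bar\Gamma)\cong Q_H$. By Lemma \ref{between}(1) we have $[\al,\be]\not\subset H$, so \eqref{face} gives $\Ext^*_{\bar\Gamma}(L_\be,L_\al)=0$.

Since $\Gamma$ is free over $\bar S$, the complex $\bar\Gamma\Lo_\Gamma L_\be$ is computed by the Koszul complex of $\bar S$ with coefficients in $L_\be$. Its cohomology is thus a finite sum of copies of $L_\be$, and
\[\RHom_\Gamma(L_\be,L_\al)\cong\RHom_{\bar\Gamma}(\bar\Gamma\Lo_\Gamma L_\be,L_\al)=0.\qedhere\]
\end{proof}

\subsection{Equivalences and relations}

\begin{theorem}\label{equiv}
Every twisting functor and every shuffling functor is an equivalence.
\end{theorem}

\begin{proof}
The functors $\iota_\xi$ are fully faithful and preserve perfect complexes. So $\Phi_\eta^{\eta'}$ is fully faithful by \eqref{intertwine} and Proposition \ref{twistvan}(2).

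For $\Psi_\xi^{\xi'}$, it suffices to check full faithfulness on the shifts of $A:=A(\eta,\xi)$. By adjunction, we must show that $\RHom_{\La_\eta}(A,-)$ kills the fiber of the unit $A\to\iota_{\xi'}\pi_{\xi'}A$. Put $N:=R_\xi e_\eta$, a perfect $R$-module with $e_\eta N=A$. By \eqref{truncate} the fiber is $e_\eta(I_{\xi'}\Lo_RN)$, and by \eqref{cartesian} we have
\begin{align*}
\RHom_{\La_\eta}\big(A,\,e_\eta(I_{\xi'}\Lo_RN)\big)&\cong\RHom_R(N,\,I_{\xi'}\Lo_RN)\\
&\cong\RHom_R(N,R)\Lo_RI_{\xi'}\Lo_RN.
\end{align*}
Lemma \ref{frob} gives $\RHom_R(N,Re_\delta)\cong\RHom_{\bar S}(e_{-\delta}N,\bar S)$. This has finite dimensional cohomology and vanishes unless $\delta\in\cB_{-\xi}$. Thus the complex $\RHom_R(N,R)$ of graded right modules is $(-\xi)$-bounded. Since $\xi'$ lies between $\xi$ and $-\xi$, the required vanishing follows from Proposition \ref{shufvan}.

It remains to prove essential surjectivity. Each of our functors has the form $X\Lo_A-$, where $X$ is a complex of $(A',A)$-bimodules with finite dimensional total cohomology. By Theorem \ref{koszul}, $X$ is perfect on each side. The anti-involutions turn $X$ into the complex that defines the functor in the opposite direction, $\Phi_{\eta'}^\eta$ or $\Psi_{\xi'}^\xi$. As that functor is fully faithful, the action map $A'\to\RHom_{A^{\mathrm{op}}}(X,X)$ is an isomorphism. Since $X$ is perfect over $A^{\mathrm{op}}$, it follows that $A'$ lies in the thick subcategory generated by the complex $X$ of left $A'$-modules.

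The essential image of our functor contains $X$. It is thick, because the functor is fully faithful and its source is idempotent complete. So it contains $A'$, and hence every perfect complex.
\end{proof}

\begin{definition}\label{def:groupoid}
The {\bf lifting groupoid} $\cG(\cM)$ has the generic lifts of $\cM$ as objects. It is generated by arrows $t_\eta^{\eta'}\colon\eta\to\eta'$, one for each ordered pair, subject to the relations
\[t_{\eta'}^{\eta''}\,t_\eta^{\eta'}=t_\eta^{\eta''}\qquad\text{whenever $\eta'$ lies between $\eta$ and $\eta''$.}\]
\end{definition}

By an action of a groupoid we mean an assignment of equivalences to its arrows that respects composition up to isomorphism.

\begin{theorem}\label{action}
The assignments $t_\eta^{\eta'}\mapsto\Phi_\eta^{\eta'}$ and $t_\xi^{\xi'}\mapsto\Psi_\xi^{\xi'}$ define actions of $\cG(\cM)$ and $\cG(\cM^*)$ on the categories $D(\eta,\xi)$. These actions commute: $\Psi_\xi^{\xi'}\Phi_\eta^{\eta'}\cong\Phi_\eta^{\eta'}\Psi_\xi^{\xi'}$.
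\end{theorem}

\begin{proof}
If $\eta'$ lies between $\eta$ and $\eta''$, then \eqref{intertwine} and Proposition \ref{twistvan}(1) give
\[\Phi_{\eta'}^{\eta''}\Phi_\eta^{\eta'}\cong\pi_\xi\widehat\Phi_{\eta'}^{\eta''}\widehat\Phi_\eta^{\eta'}\iota_\xi\cong\pi_\xi\widehat\Phi_\eta^{\eta''}\iota_\xi\cong\Phi_\eta^{\eta''}.\]
By \eqref{truncate}, the functors $\Psi_\xi^{\xi''}$ and $\Psi_{\xi'}^{\xi''}\Psi_\xi^{\xi'}$ are given by tensoring with the source and the target of the natural map
\[e_\eta R_{\xi''}\Lo_RR_\xi e_\eta\longrightarrow e_\eta R_{\xi''}\Lo_RR_{\xi'}\Lo_RR_\xi e_\eta.\]
If $\xi'$ lies between $\xi$ and $\xi''$, the fiber of this map vanishes by Proposition \ref{shufvan}. Together with Theorem \ref{equiv}, this gives the two actions. Finally, \eqref{intertwine} gives
\[\pi_{\xi'}\iota_\xi\Phi_\eta^{\eta'}\cong\pi_{\xi'}\widehat\Phi_\eta^{\eta'}\iota_\xi\cong\Phi_\eta^{\eta'}\pi_{\xi'}\iota_\xi.\qedhere\]
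\end{proof}

\subsection{Compatibility with Koszul duality}

We use the following general result \cite[\S8.5, Theorem 8.23]{BLPW}.\footnote{It is stated there over $\C$, but its proof and the equivalence \cite[2.12.6]{BGS} on which it rests are valid over any field.} Let $\Gamma$ be a finite dimensional Koszul algebra such that $\Yon(\Gamma)$ is Noetherian, and let $e\in\Gamma_0$ be an idempotent such that $e\Gamma e$ is Koszul. Then $\Yon(e\Gamma e)\cong\Yon(\Gamma)/\langle1-e\rangle$. The contravariant Koszul equivalences of bounded graded derived categories carry $\Gamma e\Lo_{e\Gamma e}-$ to restriction along this quotient map, and they carry $N\mapsto eN$ to derived extension of scalars.

Let $\kappa_\eta$ be the contravariant Koszul equivalence between the bounded graded derived categories of $A(\eta,\xi)$ and $A^!(\xi,\eta)$, which exists by Theorem \ref{koszul}.

\begin{theorem}\label{exchange}
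We have $\kappa_{\eta'}\,\Phi_\eta^{\eta'}\cong\Psi_\eta^{\eta'}\,\kappa_\eta$, where $\Psi_\eta^{\eta'}$ is the shuffling functor for $\cM^*$ and $U^\perp$.
\end{theorem}

\begin{proof}
We argue as in \cite[8.24]{BLPW}, taking $\Gamma=R_\xi$. By Lemma \ref{free} and Proposition \ref{half}, this algebra is finite dimensional and Koszul. Its Yoneda algebra $\La_\xi^!$ is a finite $S$-module, hence Noetherian. The subalgebras $e_\eta\Gamma e_\eta$ and $e_{\eta'}\Gamma e_{\eta'}$ are Koszul by Theorem \ref{koszul}.

The functor $\Phi_\eta^{\eta'}$ is $\Gamma e_\eta\Lo_{A(\eta,\xi)}-$ followed by multiplication by $e_{\eta'}$. It therefore corresponds to restriction from $A^!(\xi,\eta)$ to $\La^!_\xi$, followed by derived extension of scalars to $A^!(\xi,\eta')$.
\end{proof}

\subsection{The kernel of the fundamental group action}

We now return to Example \ref{linear}. The {\bf discriminantal arrangement} in $\R^E/V$ has a hyperplane $w^\perp$ for each pair $\pm\sign(w)$ of circuits. Its chambers give some, but in general not all, of the generic lifts of $\cM$. Let $\Upsilon_\C$ be the complement of its complexification.

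The {\bf Deligne groupoid} is the fundamental groupoid of $\Upsilon_\C$ with one base point in each chamber. It is generated by an arrow for each ordered pair of adjacent chambers, and its relations identify minimal galleries with the same ends \cite{Paris}. The action by pure twisting functors in \cite[8.18]{BLPW} sends the arrow from $\eta$ to $\eta'$ to $\Phi_\eta^{\eta'}$.

\begin{proposition}\label{factor}
Sending the arrow from $\eta$ to $\eta'$ to $t_\eta^{\eta'}$ defines a functor from the Deligne groupoid to $\cG(\cM)$, through which the twisting action factors.
\end{proposition}

\begin{proof}
A minimal gallery $\eta_0,\dots,\eta_r$ crosses no hyperplane twice, so each $\eta_j$ lies between $\eta_0$ and $\eta_{j+1}$. The gallery is therefore sent to $t_{\eta_0}^{\eta_r}$, which depends only on its ends.
\end{proof}

The lifts that do not come from chambers impose further relations. To exhibit some, we use Falk's observation that special positions of a generic arrangement can change its discriminantal arrangement \cite{Falk}. Let $V$ be the kernel of the map $\R^6\to\R^3$ with columns
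\[a_1,a_2=(0,\pm1,1),\qquad a_3,a_4=(\pm1,0,1),\qquad a_5=(1,1,1),\qquad a_6=(-1,-1,1).\]
Any three columns are independent, so $\cM$ is uniform of rank $3$. In particular, the lattice $V\cap\Z^6$ satisfies the standing assumptions of \cite[\S2.2]{BLPW}.

\begin{theorem}\label{unfaithful}
For this $V$ and every regular $\xi$, the kernel of the action of $\pi_1(\Upsilon_\C)$ on the derived category of hypertoric category $\cO$ contains a free group of infinite rank.
\end{theorem}

\begin{proof}
Identify $\R^6/V$ with $\R^3$, with coordinates $x_1,x_2,x_3$. The discriminantal arrangement consists of the fifteen planes spanned by pairs of columns, and the lift attached to $x$ records the signs of $\det(a_i,a_j,x)$. The point $p=(0,0,1)$ lies on exactly three of the planes, namely $x_1=0$, $x_2=0$ and $x_1-x_2=0$.

For $s\in\{+,-\}^3$, let $\eta_s$ be the set of circuits that records the signs $s$ for these three forms and agrees with $p$ for the other twelve planes. Six of the sets $\eta_s$ come from the chambers around $p$. The two missing values are $s=\pm(+,-,-)$.

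We claim that these two also give generic lifts of $\cM$. Add $(\epsilon,0,0)$ to both $a_5$ and $a_6$. For small $\epsilon$ this does not change $\cM$, and it replaces the third form by $x_1-x_2-\epsilon x_3$. The point $(\epsilon/3,-\epsilon/3,1)$ lies on the same side as $p$ of the other twelve planes, and the three forms take the values $(\epsilon/3,-\epsilon/3,-\epsilon/3)$ there. The two signs of $\epsilon$ give the two required lifts.

Let $\mathcal I$ be the free groupoid on two objects with one arrow in each direction. The groupoid $\mathcal I^3$ has vertex groups $\Z^3$. It is generated by the directed edges of the cube $\{+,-\}^3$, with relations identifying the two paths of length two between opposite corners of a square. If $s,s',s''$ is such a path, then $\eta_{s'}$ lies between $\eta_s$ and $\eta_{s''}$. Hence $s\mapsto\eta_s$ extends to a functor $\mathcal I^3\to\cG(\cM)$.

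Let $\Pi\subset\pi_1(\Upsilon_\C)$ be a vertex group of the subgroupoid generated by the twelve arrows between adjacent chambers around $p$. Its image in $\cG(\cM)$ lies in the image of $\Z^3$. So $[\Pi,\Pi]$ acts trivially, by Proposition \ref{factor}.

On the other hand, include $\Upsilon_\C$ into the complement of the three complexified planes through $p$. The twelve arrows map to the generators of the Deligne groupoid of this smaller arrangement. Thus $\Pi$ surjects onto its fundamental group, which is $\Z\times F_2$ with $F_2$ free of rank two. Consequently $[\Pi,\Pi]$ surjects onto $[F_2,F_2]$. The latter group is free of infinite rank, so the surjection splits.
\end{proof}

\begin{remark}
We do not know whether the kernel of the twisting action is always equal to the kernel of the map from $\pi_1(\Upsilon_\C)$ to $\cG(\cM)$.
\end{remark}

\end{document}
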